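\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}
\newcommand{\no}[1]{{:{#1}:}}
\newcommand{\binomq}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\uqbp}{\ensuremath{U_q(\mathfrak{b}_+)}}
\newcommand{\cqbp}{\ensuremath{C_q(B_+)}}
\newcommand{\ubp}{\ensuremath{U(\mathfrak{b}_+)}}
\newcommand{\cbp}{\ensuremath{C(B_+)}}
\DeclareMathOperator{\diff}{d}
\DeclareMathOperator{\adl}{Ad_L}
\DeclareMathOperator{\spn}{span}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\title{A Short Proof of the Classification of\\ Differential Calculi on \uqbp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
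\maketitle

\begin{abstract}
We give a short proof of Oeckl's theorem that the finite dimensional
bicovariant first order differential calculi on \uqbp{}, and their quantum
tangent spaces, are labelled by the finite sets of integers $n\ge 2$.
A calculus is encoded by a chain $J_0\subseteq J_1\subseteq\cdots$ of ideals of
Laurent polynomials in $g$ with $(g-q^m)J_{m+1}\subseteq J_m$. Since $g-q^m$ is
prime, there are two possibilities at each step, and the finite set records
which one occurs. No formula for the adjoint coaction is needed, and the tangent
spaces require no classification of their own. The same argument covers
infinite dimensional calculi and the classical limit $q=1$.
\end{abstract}

\section{Introduction}

A quantum group usually carries many bicovariant first order differential
calculi in the sense of Woronowicz \cite{Wor}, and the definition does not
single out one of them. For a given quantum group one therefore wants a list.
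(Below, ``calculus'' always refers to this notion.)

For quantum groups attached to simple Lie groups, such lists are due to Majid
\cite{Maj}, Baumann and Schmitt \cite{BaSc}, and Heckenberger and Schm\"udgen
\cite{HeSc}. The basic solvable example was settled by Oeckl \cite{Oe}. It is
the quantised Borel subalgebra \uqbp{} of $\mathfrak{sl}_2$, which is self-dual
and so also serves as a function algebra \cqbp{}. His main theorem
\cite[Theorem 2.5]{Oe} labels the finite dimensional calculi and quantum tangent
spaces by finite sets of integers, decomposes them, and gives formulas for the
summands. Related later work treats the representations of the quantum double of
\uqbp{} \cite{HuZh}, and the crossed modules behind quantum tangent spaces in the
setting of codifferential calculi \cite{BoMi}. We know of no proof of the
theorem other than the original one.

That proof has four ingredients. The adjoint coaction is computed in closed
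form, by summing a double series with Gauss's $q$-binomial identity. The crossed
submodules of \cqbp{} are found by describing the submodule generated by one
element and then running a descending induction over suitably minimal elements.
The tangent spaces are classified by a second, independent argument. Finally
the two lists are matched.

In section \ref{sec:q} we prove the whole theorem without these steps. We test
invariance only against the generators of the dual Hopf algebra, whose actions
are the transposes of two one-line formulas. This turns the definition of a
crossed submodule into the condition
\[
(g-q^m)J_{m+1}\subseteq J_m\subseteq J_{m+1}
\]
on its homogeneous components. No ideal lies strictly between the outer two, so
$J_m$ equals one of them, and this is the classification. The submodules of
finite codimension are then visibly annihilators of sets of monomials, which
gives the tangent spaces and the duality at once.

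In section \ref{sec:class} we observe that the argument also works at $q=1$.
We do not revisit the other topics of \cite{Oe}, such as infinite dimensional
tangent spaces, the dual classical limit and $\kappa$-Minkowski space.

The classification results below are Oeckl's; our contribution is the proof.
The splitting by degree in $X$, the shape of the resulting ideals and the basis
used for the explicit formulas are already in \cite{Oe}. Describing a graded
module by the ratios of the generators of adjacent components is a known device
for Weyl algebras, used by Sierra \cite[Section 4]{Sie} and, under the name of
structure constants, by Won \cite[Section 3]{Won}. We use none of their results
and none of the lemmas of \cite{Oe}. The proof relies only on the standard
background recalled in the next three subsections.

\subsection{Conventions}

Except in section \ref{sec:class}, $K$ is any field and $q\in K^*$ is not a root
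of unity. This includes the field $K=\Bbbk(q)$ of \cite{Oe}. We put
$\N=\{1,2,\dots\}$ and
\[
[n]_q=\frac{1-q^n}{1-q},\qquad [n]_q!=[1]_q\cdots[n]_q,\qquad
\binomq{m}{i}=\frac{[m]_q\cdots[m-i+1]_q}{[i]_q!}.
\]
On functions of commuting variables, one of which is $x$, we use the operators
\[
(Q_{m,x}f)(x)=f(q^mx),\qquad
(\partial_{q,x}f)(x)=\frac{f(x)-f(qx)}{(1-q)x}.
\]
We write $[a,b]_p=ab-p\,ba$ and use Sweedler's notation for coproducts.

\subsection{\uqbp{} and its Self-Duality}

The Hopf algebra \uqbp{} has generators $X,g,g^{-1}$ with $Xg=qgX$. The element
$g$ is grouplike, and
\[
\Delta X=X\otimes 1+g\otimes X,\qquad \eps(X)=0,\qquad SX=-g^{-1}X.
\]
The monomials $X^mg^k$ with $m\ge0$, $k\in\Z$ form a basis. The two terms of
$\Delta X$ commute up to a factor $q$, so
\begin{equation}\label{eq:cop}
\Delta(g^kX^m)=\sum_{i=0}^m\binomq{m}{i}\,g^{k+m-i}X^i\otimes g^kX^{m-i}.
\end{equation}
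We take two copies of this Hopf algebra, the function algebra $A=\cqbp$ and the
enveloping algebra $U=\uqbp$. With $R=K[g,g^{-1}]$ we have
$A=\bigoplus_{m\ge0}X^mR$.

Self-duality \cite{Dri} is expressed by the Hopf pairing $U\times A\to K$ with
$\langle g,g\rangle=q^{-1}$, $\langle X,X\rangle=1$ and
$\langle X,g\rangle=\langle g,X\rangle=0$. For $p\in R$ it is given by
\begin{equation}\label{eq:pair}
\langle X^mg^k,X^rp\rangle=\delta_{m,r}\,c_m\,p(q^{-k}),\qquad
c_m=[m]_q!\,q^{-m(m-1)/2}\neq0.
\end{equation}
(For $m=0$ this is the character $X\mapsto0$, $g\mapsto q^{-k}$. The general case
follows from $\langle Xy,p\rangle=0$ and
$\langle Xy,X^rp\rangle=[r]_q\,q^{1-r}\langle y,X^{r-1}p\rangle$ for $r\ge1$,
which are read off from \eqref{eq:cop}.) The pairing is symmetric. It is
non-degenerate because a nonzero $p$ cannot vanish at all powers of $q$.

\subsection{Differential Calculi and Quantum Tangent Spaces}
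\label{sec:prelim}

This subsection is general theory \cite{Wor,Maj}. It applies to any
non-degenerately paired Hopf algebras $U$, $A$ with invertible antipodes.

A subspace $M\subseteq A$ is called \emph{crossed} if it is a left ideal and
$\adl(M)\subseteq A\otimes M$, where $\adl(v)=v_{(1)}Sv_{(3)}\otimes v_{(2)}$.
By Woronowicz's theorem, the calculi on $A$ correspond bijectively, up to
isomorphism, to the crossed subspaces $M\subseteq\ker\eps$. The calculus of $M$
is $\Gamma=(\ker\eps/M)\otimes A$, with the tensor product left coaction, the
right coaction $\mathrm{id}\otimes\Delta$, and
\begin{equation}\label{eq:calc}
a(v\otimes b)c=a_{(1)}v\otimes a_{(2)}bc,\qquad
\diff a=\bigl(a_{(1)}-\eps(a_{(1)})1+M\bigr)\otimes a_{(2)}.
\end{equation}
Its right invariant forms are the $v\otimes1$, and $\dim\Gamma$ means
$\dim(\ker\eps/M)$. Its quotients correspond to the crossed subspaces between $M$
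and $\ker\eps$. It is \emph{coirreducible} if it is nonzero and has no quotients
but $0$ and itself.

A subspace $N\subseteq U$ is called \emph{crossed} if
$\Delta N\subseteq U\otimes N$ and $N$ is stable under the adjoint action
$h\lact x=h_{(1)}xSh_{(2)}$. A \emph{quantum tangent space} is a subspace
$L\subseteq\ker\eps\subset U$ for which $K1\oplus L$ is crossed. Thus the tangent
spaces are the $N\cap\ker\eps$ with $N$ crossed and $1\in N$. Such an $L$ is
\emph{irreducible} if it is nonzero and contains no tangent spaces but $0$ and
itself. A finite dimensional $L$ \emph{corresponds} to $\Gamma$ if $M$ is the
annihilator $(K1\oplus L)^\perp$. In that case $L$ is dual to $\ker\eps/M$. For
dual bases $\phi_i$ of $L$ and $\eta_i$ of the right invariant forms,
\eqref{eq:calc} gives
\[
\diff a=\sum_i\eta_i\,\partial_i(a),\qquad
\partial_i(a)=\langle\phi_i,a_{(1)}\rangle a_{(2)}.
\]
The $\partial_i$ are the \emph{braided derivations}.

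The two notions of crossed subspace are transposes of each other. Put
$v\ract h=\langle h,v_{(1)}Sv_{(3)}\rangle v_{(2)}$ and
$a\rightharpoonup x=\langle x_{(1)},a\rangle x_{(2)}$. The axioms of a Hopf
pairing give
\begin{equation}\label{eq:transp}
\langle h\lact x,v\rangle=\langle x,v\ract h\rangle,\qquad
\langle a\rightharpoonup x,v\rangle=\langle x,av\rangle.
\end{equation}
In particular $\ract$ is a right action of $U$. By non-degeneracy, every
functional on a finite dimensional subspace of $A$ or $U$ is given by pairing
with some element. Hence $\adl(M)\subseteq A\otimes M$ if and only if $M$ is
stable under all $\ract h$, and $\Delta N\subseteq U\otimes N$ if and only if $N$
is stable under all $a\rightharpoonup$. For the same reason a finite dimensional
$N$ satisfies $A/N^\perp\cong N^*$ and $N^{\perp\perp}=N$. If an operator preserves
a subspace, its transpose preserves the annihilator. So we have:
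\begin{itemize}
\item[(D1)] $M\subseteq A$ is crossed if and only if it is stable under left
multiplication by a set of algebra generators of $A$, and under $\ract h$ for $h$
in a set of algebra generators of $U$.
\item[(D2)] A finite dimensional $N\subseteq U$ is crossed if and only if
$N^\perp$ is crossed. Moreover $N^\perp$ has codimension $\dim N$ and determines
$N$.
\end{itemize}

\section{Classification on \cqbp{} and \uqbp{}}
\label{sec:q}

We first translate the definition of a crossed subspace of $A$ into a condition
on ideals of $R$, and solve it. The theorem is then read off from the solution.

\begin{lem}\label{lem:chain}
A subspace $M\subseteq A$ is crossed if and only if $M=\bigoplus_{m\ge0}X^mJ_m$
for ideals $J_m$ of $R$ with
\begin{equation}\label{eq:chain}
(g-q^m)J_{m+1}\subseteq J_m\subseteq J_{m+1}\qquad\forall m\ge0.
\end{equation}
\end{lem}
\begin{proof}
In $U$ we have $g\lact x=gxg^{-1}$ and $X\lact x=Xx-gxg^{-1}X$, so
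\[
g\lact X^mg^k=q^{-m}X^mg^k,\qquad X\lact X^mg^k=(1-q^{-m}q^{-k})X^{m+1}g^k.
\]
Transpose these using \eqref{eq:transp} and \eqref{eq:pair}, under which the
factor $q^{-k}$ becomes multiplication by $g$. For $p\in R$ we get
\[
(X^mp)\ract g=q^{-m}X^mp,\qquad p\ract X=0,\qquad
(X^{m+1}p)\ract X=\frac{c_{m+1}}{c_m}X^m(1-q^{-m}g)p.
\]
Now apply (D1). The eigenvalues $q^{-m}$ are distinct, so stability under
$\ract g^{\pm1}$ means that $M=\bigoplus X^mJ_m$ for subspaces $J_m\subseteq R$.
Since $gX^m=q^{-m}X^mg$, stability under left multiplication by $g^{\pm1}$ then
means that the $J_m$ are ideals. Left multiplication by $X$ gives the right
inclusion in \eqref{eq:chain}, and $\ract X$ gives the left one.
\end{proof}

Call a polynomial in $g$ \emph{normalised} if it is monic with nonzero constant
term. Each nonzero ideal of $R$ has a unique normalised generator, whose degree
is the codimension of the ideal.

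\begin{lem}\label{lem:class}
The nonzero crossed subspaces of $A$ correspond bijectively to the pairs $(P,I)$
of a normalised polynomial $P$ and a finite set $I\subset\N$, by
\begin{equation}\label{eq:MPI}
M_{P,I}=\bigoplus_{m\ge0}X^mP_mR,\qquad
P_m=P\prod_{n\in I,\ n>m}(g-q^{n-1}).
\end{equation}
The codimension is finite if and only if $P=1$, and is then $\sum_{n\in I}n$.
\end{lem}
\begin{proof}
By \eqref{eq:chain}, if one $J_m$ is nonzero then all are. Let $P_m$ be the
normalised generator of $J_m$. Condition \eqref{eq:chain} says that $P_m/P_{m+1}$
lies in $R$ and divides the prime $g-q^m$. That is, it says
\[
P_m=P_{m+1}\qquad\text{or}\qquad P_m=(g-q^m)P_{m+1}.
\]
The second case lowers the degree, so it occurs only finitely often. The
solutions are therefore exactly the sequences \eqref{eq:MPI}, where $P$ is the
eventual value of $P_m$ and $I=\{n:P_{n-1}\ne P_n\}$. The codimension is
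$\sum_m\deg P_m$, and each $n\in I$ contributes $1$ to $n$ of the terms.
\end{proof}

Since $\eps(\sum_mX^mp_m)=p_0(1)$, this lists the calculi of all dimensions.

\begin{cor}
The calculi on $A$ are the universal one, with $M=0$, and those of the $M_{P,I}$
with $P(1)=0$ or $1\in I$.\qed
\end{cor}

For finite $I\subset\N$ we now put
\[
M_I=M_{1,I},\qquad N_I=\spn\{X^mg^{1-n}:n\in I,\ 0\le m<n\}\subset U.
\]

\begin{cor}\label{cor:dual}
We have $M_I=N_I^\perp$, and the $N_I$ are exactly the finite dimensional crossed
subspaces of $U$. The conditions $I'\subseteq I$, $N_{I'}\subseteq N_I$ and
$M_I\subseteq M_{I'}$ are equivalent.
\end{cor}
\begin{proof}
The numbers $q^{n-1}$ are distinct. So $\sum_mX^mp_m$ lies in $M_I$ if and only
if $p_m(q^{n-1})=0$ whenever $m<n\in I$. By \eqref{eq:pair} this says
$M_I=N_I^\perp$. By (D2) and lemma \ref{lem:class}, a finite dimensional $N$ is
crossed if and only if $N^\perp=N_I^\perp$ for some $I$, that is, $N=N_I$. The
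last claim follows from the definition of $N_I$ by taking annihilators.
\end{proof}

\begin{thm}[Oeckl]\label{thm:main}
(a) The finite dimensional calculi on \cqbp{} and the finite dimensional quantum
tangent spaces on \uqbp{} are each in bijection with the finite sets
$I\subset\N\setminus\{1\}$. The calculus $\Gamma_I$ and the tangent space $L_I$
labelled by $I$ correspond to each other, and both have dimension
$\sum_{n\in I}n$.

(b) $\Gamma_I$ is coirreducible if and only if $L_I$ is irreducible, if and only
if $I$ has a single element. The calculus $\Gamma^n=\Gamma_{\{n\}}$ has a right
invariant basis $\eta_0,\dots,\eta_{n-1}$ such that, with $\eta_n=0$,
\begin{gather*}
\diff X=\eta_1+(q^{n-1}-1)\eta_0X,\qquad \diff g=(q^{n-1}-1)\eta_0g,\qquad
\diff a=[a,\eta_0]\quad\forall a\in A,\\
[g,\eta_i]_{q^{n-1-i}}=0,\qquad [X,\eta_i]_{q^{n-1-i}}=\eta_{i+1}
\qquad(0\le i<n).
\end{gather*}
The dual basis of $L^n=L_{\{n\}}$ has the braided derivations
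\[
\partial_i\no{f}=
\no{Q_{n-1-i,g}\,Q_{n-1-i,X}\,\frac{1}{[i]_q!}(\partial_{q,X})^if}
-\delta_{i,0}\,\no{f}.
\]
Here $f$ lies in the commutative ring $K[X,g,g^{-1}]$, and $f\mapsto\no{f}\in A$
is the linear map with $g^kX^m\mapsto g^kX^m$.

(c) $\Gamma_I=\bigoplus_{n\in I}\Gamma^n$ and $L_I=\bigoplus_{n\in I}L^n$.
\end{thm}
\begin{proof}
(a) Note that $N_{\{1\}}=K1$ and $M_{\{1\}}=\ker\eps$. By lemma \ref{lem:class}
and corollary \ref{cor:dual}, the finite codimensional crossed subspaces
contained in $\ker\eps$ are the $M_{I\cup\{1\}}$ with $1\notin I$. Likewise the
finite dimensional crossed subspaces containing $1$ are their annihilators
$N_{I\cup\{1\}}$. Let $\Gamma_I$ be the calculus of $M_{I\cup\{1\}}$ and let
$L_I=N_{I\cup\{1\}}\cap\ker\eps$. Both have dimension
$\dim N_{I\cup\{1\}}-1=\sum_{n\in I}n$.

(c) We take this part next, as (b) will use it. The space $L_I$ has the basis
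$x-\eps(x)1$, where $x$ runs through the monomials spanning $N_I$. Hence
$L_I=\bigoplus_{n\in I}L^n$.

Put $V^n=A/M_{\{n\}}$. The canonical map
\[
A/M_{I\cup\{1\}}\longrightarrow V^1\oplus\bigoplus_{n\in I}V^n
\]
respects action and coaction. It is injective, because $N_{I\cup\{1\}}$ is the sum
of the $N_{\{n\}}$ with $n\in I\cup\{1\}$. So it is bijective by dimension. Its first
component is $\eps$, so it restricts to an isomorphism
$\ker\eps/M_{I\cup\{1\}}\cong\bigoplus_{n\in I}V^n$. The case $I=\{n\}$ identifies
$\Gamma^n$ with $V^n\otimes A$. The general case then gives
$\Gamma_I=\bigoplus_{n\in I}\Gamma^n$, with $\diff$ acting componentwise by
\eqref{eq:calc}.

(b) By corollary \ref{cor:dual}, the quotients of $\Gamma_I$ and the tangent spaces
inside $L_I$ are both labelled by the subsets of $I$. This proves the first claim.

Let $e_i\in V^n$ be the class of $X^i$. By \eqref{eq:MPI}, the elements
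$e_0,\dots,e_{n-1}$ form a basis, $e_n=0$, and the class of $X^ip$ is
$p(q^{n-1})e_i$. Thus
\[
Xe_i=e_{i+1},\qquad ge_i=q^{n-1-i}e_i.
\]
With $\eta_i=e_i\otimes1$, equation \eqref{eq:calc} reads
\[
a\eta_i=a_{(1)}e_i\otimes a_{(2)},\qquad
\diff a=a_{(1)}e_0\otimes a_{(2)}-e_0\otimes a=[a,\eta_0].
\]
For $a=g$ and $a=X$ the first formula gives $g\eta_i=q^{n-1-i}\eta_ig$ and
$X\eta_i=\eta_{i+1}+q^{n-1-i}\eta_iX$. The case $i=0$ gives $\diff g$ and
$\diff X$.

By \eqref{eq:pair}, the dual basis of $L^n$ consists of $\phi_0=g^{1-n}-1$ and
$\phi_i=c_i^{-1}X^ig^{1-n}$ for $0<i<n$. The derivation $\partial_i(a)$ is the
coefficient of $\eta_i$ in $\diff a=a\eta_0-\eta_0a$. For $a=g^kX^m$, equation
\eqref{eq:cop} gives
\[
a\eta_0=\sum_{i=0}^{n-1}\eta_i\;q^{(n-1-i)(k+m-i)}\binomq{m}{i}\,g^kX^{m-i},
\]
where terms with $i>m$ are zero. Since
$(\partial_{q,X})^iX^m=[i]_q!\binomq{m}{i}X^{m-i}$, this is the stated formula for
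$f=g^kX^m$. The general case follows by linearity.
\end{proof}

In particular there is no calculus of dimension $1$, and $\Gamma^2$ is the only
one of dimension $2$.

\section{Classification in the Classical Limit}
\label{sec:class}

This section is not needed for theorem \ref{thm:main}. It shows that the same
argument yields the classical list \cite[Proposition 3.5(a)]{Oe}.

Let $K$ have characteristic $0$ and set $q=1$, so that $A$ becomes
$\cbp=K[X,g,g^{-1}]$. Let $U=\ubp$, generated by primitive elements $H,X$ with
$[H,X]=X$. The two are non-degenerately paired by
$\langle X^mf(H),X^rg^s\rangle=\delta_{m,r}\,m!\,f(s)$, so section
\ref{sec:prelim} applies.

\begin{prop}[Oeckl]
Lemmas \ref{lem:chain} and \ref{lem:class} hold for \cbp{} with $q=1$. The finite
dimensional calculi on \cbp{} and their quantum tangent spaces on \ubp{} are in
bijection with the non-empty finite sets $I\subset\N$, and have dimension
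$(\sum_{n\in I}n)-1$. Every finite dimensional tangent space arises in this way.
\end{prop}
\begin{proof}
The adjoint action is
\[
H\lact X^mf(H)=mX^mf(H),\qquad X\lact X^mf(H)=X^{m+1}\bigl(f(H)-f(H+1)\bigr).
\]
Transposing gives $(X^mp)\ract H=mX^mp$, $p\ract X=0$ and
$(X^{m+1}p)\ract X=(m+1)X^m(1-g)p$. So both lemmas hold with the same proofs, the
grading now coming from $\ract H$.

The crossed subspaces of finite codimension are thus
$M_I=\bigoplus_mX^m(g-1)^{d_m}R$, where $d_m$ counts the elements of $I$ greater
than $m$. Since $\langle X^mH^j,X^mp\rangle$ is $m!$ times the value of
$(g\frac{d}{dg})^jp$ at $g=1$, the space $M_I$ is the annihilator of
$N_I=\spn\{X^mH^j:0\le j<d_m\}$. By (D2), these $N_I$ are all the finite
dimensional crossed subspaces of $U$. Finally, $M_I\subseteq\ker\eps$ and
$1\in N_I$ are both equivalent to $d_0>0$, that is, to $I\ne\emptyset$.
\end{proof}

The map $I\mapsto I\cup\{1\}$ therefore matches the calculi of theorem
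\ref{thm:main} with the classical ones whose label contains $1$, and it preserves
dimensions.

\end{document}
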